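\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcor}[mtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\diff{\mathrm{Diff}}
\def\dist{\mathrm{dist}}
\def\orb{\mathrm{Orb}}
\def\Int{\mathrm{Int}\,}
\def\ve{\varepsilon}
\def\ru{\mathrm{u}}
\def\rs{\mathrm{s}}
\def\rss{\mathrm{ss}}
\def\cs{\mathrm{cs}}
\def\rsp{(\mathrm{sp})}
\def\bb{\mathbb{B}}
\def\vv{\mathbb{V}}
\def\hh{\mathbb{H}}
\def\xx{\mathbb{X}}
\def\yy{\mathbb{Y}}
\def\bx{\boldsymbol{x}}

\title{A Jacobian criterion for strong pluripotency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a basic set of a $C^1$-generic diffeomorphism $f$ of a closed manifold. We show that $f$ is strongly pluripotent at $x\in\Lambda$ if and only if, along the forward orbit of $x$, the Jacobian on the strongest bundle of the finest dominated splitting of the homoclinic class has non-positive upper growth rate. Each implication has a version valid for every $f$. For wild affine blender-horseshoes, this replaces the majority condition by a sharp one. We also obtain, in every dimension greater than two, a $C^1$-open set of diffeomorphisms that are strongly pluripotent for a whole wild blender-horseshoe.
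\end{abstract}

\maketitle

\section{Introduction}

A horseshoe contains orbits with every kind of symbolic behavior, but as a rule Lebesgue measure does not see them. Following Kiriki, Nakano and Soma \cite{KNS}, a diffeomorphism is called strongly pluripotent at a point $x$ of a hyperbolic set if, after an arbitrarily small perturbation, a set of positive measure follows the orbit of $x$ at a density-one set of times. Suitable choices of $x$ give physical measures supported on saddles, or historic behavior in the sense of Ruelle and Takens \cite{R01,T08}. The first construction of this kind is due to Colli and Vargas \cite{CV01}. Related wandering domains were found in Newhouse domains \cite{KS17,B22,BB23} and near wild blender-horseshoes \cite{KNS23}.

Robust strong pluripotency has been established for two models. For $2\le r<\infty$, it holds for the whole horseshoe in a $C^r$-neighborhood of the Colli--Vargas map \cite{KLNSV}. In a $C^r$-neighborhood of the wild affine blender-horseshoe, it holds for the points whose codes satisfy a majority condition \cite{KNS}. Soma and Tomizawa \cite{ST} extended the latter result to $r=1$. In the negative direction, Kiriki, Li, Nakano and Soma \cite{KLNS} proved that, under a trapping assumption, strong pluripotency fails for the whole blender-horseshoe. They asked for a characterization of the points at which it holds, and whether the weaker statistical form of pluripotency can hold for the whole set. Strong pluripotency also fails everywhere for transitive Anosov diffeomorphisms in the $C^r$ topology, $r\ge 2$ \cite{KLY}.

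In this paper we show that, in the $C^1$ topology, strong pluripotency is governed by the sign of a single Jacobian growth rate. The criterion applies to arbitrary basic sets in any dimension, and it needs no blender, thickness or affine structure. It extends the theorem of \cite{ST} to the optimal range and answers both questions of \cite{KLNS}. It is the counterpart, for one prescribed infinite orbit, of the criterion for creating sinks from periodic orbits \cite{BDP,BGV,BoB}.

The constructions cited above send a domain through a tangency again and again, and must control its shape at every return. We construct a single orbit instead. It follows the orbit of $x$ except for rare excursions of two kinds. Those of the first kind record the time, so that the orbit approaches itself only at a subexponential rate. During those of the second kind, a small change of the derivative realizes any prescribed rotation, which keeps the derivative cocycle almost conformal. The map can then be made linear around every point of the orbit. The idea of producing rotations from a lack of domination comes from \cite{BDP,BGV}. The converse is a volume estimate of the type used in \cite{CCE,CYZ}, and it extends the area argument of \cite{KLNS}.

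\section{Pluripotency and main theorems}

Let $M$ be a closed Riemannian manifold. A \emph{basic set} $\Lambda$ of $f\in\diff^1(M)$ is a transitive, locally maximal hyperbolic set with $0<\dim E^\ru<\dim M$. A \emph{horseshoe} is an infinite, totally disconnected basic set. For $g$ near $f$, the continuations of $\Lambda$ and $x\in\Lambda$ are denoted by $\Lambda_g$ and $x_g$. We write $\delta^n_{y,g}=\frac1n\sum_{t<n}\delta_{g^t(y)}$, and $d_W$ for the first Wasserstein metric.

\begin{dfn}[\cite{KNS}]
The map $f$ is \emph{pluripotent} for $\Lambda'\subset\Lambda$ if, for each $x\in\Lambda'$, there are $g$ arbitrarily close to $f$ and a set $D_g$ of positive Lebesgue measure with $d_W(\delta^n_{y,g},\delta^n_{x_g,g})\to0$ for all $y\in D_g$. It is \emph{strongly pluripotent} for $\Lambda'$ if one can achieve
\begin{equation}\label{eq_sp}
\lim_{n\to\infty}\frac1n\sum_{t=0}^{n-1}\sup_{y\in D_g}\dist(g^t(y),g^t(x_g))=0 .
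\end{equation}
\end{dfn}

The topology is $C^1$ unless stated otherwise. Let $\Lambda^{\rsp}$ be the largest subset of $\Lambda$ for which $f$ is strongly pluripotent. A \emph{contracting wandering domain} is a non-empty connected open set whose forward images are pairwise disjoint and have diameters tending to zero.

An invariant splitting $E\oplus F$ over a compact invariant set $K$, with constant dimensions, is \emph{$\ell$-dominated} if $\|Df^nv\|\le\frac12\|Df^nv'\|$ for all $n\ge\ell$, $z\in K$ and unit vectors $v\in E(z)$, $v'\in F(z)$. It is \emph{dominated} if this holds for some $\ell$. Let $d(K)$ be the least dimension of $F\ne0$ in a dominated splitting $T_KM=E\oplus F$, where $E=0$ is allowed. Thus $d(K)$ is the dimension of the strongest bundle of the finest dominated splitting. We apply this to
\[
H=\overline{W^\rs(\Lambda)\cap W^\ru(\Lambda)}\qquad\text{and}\qquad C=\text{the chain recurrence class of }\Lambda .
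\]
Note that $H$ includes the homoclinic tangencies of $\Lambda$. We have $H\subset C$, and hence $d(H)\le d(C)$. For $C^1$-generic $f$, both sets coincide with the homoclinic class, for every basic set \cite{BC}. Finally, put
\[
\chi_d(x)=\limsup_{n\to\infty}\frac1n\log\|\wedge^dDf^n(x)\| .
\]
Since $\chi_d(x)/d$ is non-increasing in $d$, the condition $\chi_d(x)\le0$ becomes weaker as $d$ grows.

\begin{mtheorem}[Jacobian criterion]\label{thmA}
Let $\Lambda$ be a basic set of any $f\in\diff^1(M)$, and let $x\in\Lambda$.
\begin{enumerate}[\rm(1)]
\item If $\chi_{d(H)}(x)\le0$, then $x\in\Lambda^{\rsp}$. Moreover, $g$ can be chosen to agree with $f$ on $\Lambda$, and $D_g$ to be a contracting wandering domain.
\item If $\chi_{d(C)}(x)>0$, then $x\notin\Lambda^{\rsp}$.
\end{enumerate}
Consequently,
\[
\Lambda^{\rsp}=\{x\in\Lambda\,;\,\chi_{d(C)}(x)\le0\}
\]
whenever $d(H)=d(C)$, and in particular for every basic set of a $C^1$-generic diffeomorphism.
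\end{mtheorem}

\begin{mcor}\label{corB}
\begin{enumerate}[\rm(1)]
\item If $d(H)=d(C)=d$, the following are equivalent: $f$ is pluripotent for $\Lambda$; $f$ is strongly pluripotent for $\Lambda$; $\chi_d\le0$ at every periodic point of $\Lambda$.
\item Let $C_g$ be the chain recurrence class of $\Lambda_g$. The function $g\mapsto d(C_g)$ is locally constant on an open dense subset of its domain. If it equals $d$ on an open set $\mathcal U$, then for every $g\in\mathcal U$,
\[
\{x\in\Lambda_g\,;\,\chi_d(x)<0\}\subset\Lambda_g^{\rsp}\subset\{x\in\Lambda_g\,;\,\chi_d(x)\le0\}.
\]
\end{enumerate}
\end{mcor}

Now let $f_0$ be the three-dimensional model of \cite{KNS23,KNS,ST}, which is recalled in Section \ref{S_blender}. It has a wild affine blender-horseshoe $\Lambda_{f_0}$ with two branches. The multipliers of the branch $i\in\{0,1\}$ have moduli $\lambda_\rss,\lambda_{\cs i},\lambda_\ru$, where
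\begin{equation}\label{eq_eigen}
\lambda_\rss<\lambda_{\cs0}<\tfrac12<\lambda_{\cs1}<1<\lambda_{\cs0}+\lambda_{\cs1},\quad 2<\lambda_\ru,\quad\lambda_{\cs0}\lambda_{\cs1}\lambda_\ru^2<1 .
\end{equation}
For a point $x$ with code $(v_t)_{t\in\mathbb Z}$, put
\[
\bar\theta(x)=\limsup_{n\to\infty}\frac1n\sum_{t=0}^{n-1}v_t,\qquad
\theta_*=\frac{-\log(\lambda_\ru\lambda_{\cs0})}{\log(\lambda_{\cs1}/\lambda_{\cs0})}\in\Bigl(\frac12,1\Bigr).
\]
The theorem of \cite{ST} gives strong pluripotency for the set $\Lambda_f^{(\mathrm{mj})}$ of points satisfying the \emph{majority condition}: the proportion of zeros in the window $[n-(3n)^{2/3},n]$ has lower limit at least $1/2$. Cutting $[0,n]$ into such windows, one sees that this forces $\bar\theta\le1/2$.

\begin{mtheorem}[Blender-horseshoes]\label{thmC}
\begin{enumerate}[\rm(1)]
\item Every $f$ sufficiently $C^1$-close to $f_0$ is strongly pluripotent for $\{x\in\Lambda_f\,;\,\chi_2(x)\le0\}$. Given $\theta\in(1/2,\theta_*)$, this set contains $\{\bar\theta\le\theta\}\supsetneq\Lambda_f^{(\mathrm{mj})}$ if $f$ is close enough to $f_0$.
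\item Suppose that $f_0$ satisfies the trapping assumption {\rm(T)} of \cite{KLNS}, stated in Section \ref{S_blender}. Then, for every $f$ sufficiently $C^1$-close to $f_0$,
\[
\Lambda_f^{\rsp}=\{x\in\Lambda_f\,;\,\chi_2(x)\le0\},
\]
and $f$ is not pluripotent for $\Lambda_f$. If $f_0$ is $C^r$ with $1\le r\le\infty$, then $f_0$ is strongly pluripotent at $x$ in the $C^r$ topology if and only if $\bar\theta(x)\le\theta_*$.
\item On every closed manifold of dimension at least three, there is a diffeomorphism with a wild affine blender-horseshoe $\Lambda$ such that every $C^1$-close diffeomorphism $f$ is strongly pluripotent for the whole of $\Lambda_f$.
\end{enumerate}
\end{mtheorem}

In dimension three, the example in (3) has the same local form as $f_0$. Hence the obstruction in \cite{KLNS} depends on the global assumption (T).

It is asked in \cite{KLNSV,ST} whether a surface diffeomorphism can be $C^1$-robustly pluripotent for a horseshoe. The criterion identifies this with a classical problem.

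\begin{mcor}[Surfaces]\label{corD}
Let $\dim M=2$. If a basic set $\Lambda$ has a homoclinic tangency, then $\Lambda^{\rsp}=\{x\in\Lambda\,;\,\chi_2(x)\le0\}$. Moreover, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item Some diffeomorphism of $M$ is $C^1$-robustly pluripotent for a horseshoe.
\item Some diffeomorphism of $M$ is $C^1$-robustly strongly pluripotent for a horseshoe.
\item In some non-empty open subset of $\diff^1(M)$, the generic diffeomorphism has a homoclinic class with no non-trivial dominated splitting.
\end{enumerate}
\end{mcor}

Statement (c) would refute Smale's conjecture on the $C^1$-density of hyperbolicity on surfaces; see \cite{ABCD}. We do not decide it. Nor do we determine $\Lambda^{\rsp}$ for all the non-generic diffeomorphisms with $d(H)<d(C)$.

\section{Fundamental settings}

\subsection{Dominated splittings}
We use the following standard facts; see \cite[Appendix B]{BDV}. Let $T_KM=E\oplus F$ be dominated, with $\dim F=d$.
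\begin{enumerate}[(S1)]
\item The splitting is continuous and is determined by $d$. A vector outside $E$ tends in direction to $F$ under forward iteration, and a vector outside $F$ tends to $E$ under backward iteration. The same holds for dominated splittings of a subbundle. If $d=d(K)$, then $F$ is \emph{indecomposable} over $K$, that is, it has no dominated splitting into two non-zero subbundles.
\item There is a compact neighborhood $U$ of $K$ such that, for $g$ near $f$, the set $X_g=\bigcap_ng^n(U)$ has a dominated splitting $E_g\oplus F_g$ with $\dim F_g=d$, depending continuously on $g$ and the point.
\item For fixed $\ell$, the existence of an $\ell$-dominated splitting of $F_g$ passes to $C^1$ limits of maps and Hausdorff limits of invariant sets.
\item The quantities $\|\wedge^dDf^n\|$ and $|\det Df^n|_F|$ have bounded ratio, and $\|Df^n|_E\|=O(|\det Df^n|_F|^{1/d})$. In particular, with $\phi=\log|\det Df|_F|$,
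\[
\chi_d(x)=\limsup_{n\to\infty}\frac1n\sum_{t=0}^{n-1}\phi(f^t(x)).
\]
\end{enumerate}

We also use Franks' lemma \cite{F71}. It realizes a small change of the derivative on a finite set by a $C^1$-small perturbation that preserves the images of these points and is supported arbitrarily near them.

\subsection{Shadowing}
Let $p$ be a hyperbolic periodic point of period $\pi$. By a \emph{homoclinic point of $p$} we mean a point of $W^\rs(p)\cap W^\ru(p)$, where these are the invariant manifolds of the point $p$ under $f^\pi$. All hyperbolic sets below have the same index as $p$.

\begin{lem}\label{l_BS}
Let $Z\ni p$ be a chain transitive hyperbolic set, and let $\eta>0$. There is a periodic point $o$ whose orbit is $\eta$-close to $Z$ in the Hausdorff metric, and which is a limit of transverse homoclinic points of $p$ with orbits in the $\eta$-neighborhood of $Z$.
\end{lem}

\begin{proof}
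Take a pseudo-orbit $\omega$ in $Z$ from $p$ to $p$ that has small jumps and is nearly dense in $Z$. Repeating it, we may assume that $\pi$ divides its length. Let $o$ shadow the periodic repetition of $\omega$. Next, shadow the pseudo-orbit that consists of $n$ copies of $\omega$ on each side of time zero and of $\orb(p)$ elsewhere. The resulting points are homoclinic to $p$, and they tend to $o$ by expansiveness. They are transverse because their orbits lie in a hyperbolic set near $Z$.
\end{proof}

The next lemma allows the hyperbolicity to deteriorate along a pseudo-orbit. It is proved in Appendix \ref{S_app}.

\begin{lem}\label{l_shadow}
Let $\Gamma_1,\Gamma_2,\dots$ be hyperbolic sets containing $p$, and let $\ve_1\ge\ve_2\ge\dots>0$. There are $\delta_j>0$ and $s_j\in\mathbb N$ with the following property. Suppose that $T_0<T_1<\cdots$ and $(\xi_t)_{t\in\mathbb Z}$ satisfy $\xi_t=f^{t-T_0}(p)$ for $t\le T_0$. Suppose also that each $(\xi_t)_{T_{j-1}\le t\le T_j}$ is a $\delta_j$-pseudo-orbit in $\Gamma_j$ from $p$ to $p$ which begins with more than $s_j$ steps of the orbit of $p$. Then there is an orbit $(y_t)_{t\in\mathbb Z}$ with $\dist(y_t,\xi_t)<\ve_1$ for all $t$, and $\dist(y_t,\xi_t)<\ve_j$ for $t\ge T_{j-1}$.
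\end{lem}

\subsection{Flexible points}
An \emph{$\ve$-perturbation} of a sequence of linear isomorphisms is a sequence of isomorphisms that is termwise $\ve$-close to it.

\begin{thm}[\cite{BGV,BoB,BCF}]\label{t_BGV}
Given $d$, $A>1$ and $\ve>0$, there are $\ell$ and $N$ with the following property. Consider a periodic linear cocycle of dimension $d$ and period at least $N$, whose maps and their inverses are bounded by $A$. If it has no non-trivial $\ell$-dominated splitting, then it has an $\ve$-perturbation of the same period for which a power of the return map is a positive multiple of the identity.
\end{thm}

Indeed, by \cite{BGV} (see also \cite[Section 4]{BoB}) one can make all eigenvalues equal in modulus. By \cite[Proposition 4.1]{BCF}, a further arbitrarily small perturbation keeps the moduli and makes the eigenvalues simple, with arguments that are rational multiples of the full angle.

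Let $U$ and $X_g$ be as in (S2). We drop the index $g$ from the bundles.

\begin{dfn}
A point $w\in X_g$ is \emph{$(\ve,m)$-flexible} if, for any orthonormal bases $(e_a)$ of $F(w)$ and $(e'_a)$ of $F(g^m(w))$, there are $\lambda>0$ and an $\ve$-perturbation $B_0,\dots,B_{m-1}$ of $Dg|_F$ along $w,\dots,g^{m-1}(w)$ such that
\[
B_{m-1}\cdots B_0\,e_a=\pm\lambda e_a'\qquad(a=1,\dots,d).
\]
The signs may depend on $a$.
\end{dfn}

\begin{lem}\label{l_flex}
Let $g_n\to g$. Let periodic orbits $\gamma_n\subset X_{g_n}$ converge in the Hausdorff metric to an infinite set $K'$, over which the bundle $F$ of $g$ is indecomposable. Then, for any $\ve>0$, all large $n$ and any $o\in\gamma_n$, there is $m$ such that all points of $X_{g_n}$ near $o$ are $(\ve,m)$-flexible for $g_n$.
\end{lem}

\begin{proof}
The periods tend to infinity. By (S3) and Theorem \ref{t_BGV}, for large $n$ there is an $\ve/3$-perturbation of $Dg_n|_F$ along $\gamma_n$ whose product over some multiple $\tau$ of the period is $\lambda_0\,\mathrm{Id}$ on $F(o)$. Given $\eta>0$, there is $q$ such that every $R\in SO(F(o))$ is a product of $q$ rotations $\eta$-close to the identity. Insert these rotations at the times $0,\tau,\dots,(q-1)\tau$. If $\eta$ is small, this is a $2\ve/3$-perturbation of length $m=q\tau$ with product $\lambda_0^qR$.

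For $w$ near $o$, identify $F(g_n^i(w))$ isometrically with $F(g_n^i(o))$ for $0\le i\le m$, so that the two cocycles differ by less than $\ve/3$. Then $\ve$-perturbations along the orbit of $w$ realize $\lambda_0^q$ times every isometry in one orientation class. After changing the sign of $e_1'$ if necessary, the required isometry lies in this class.
\end{proof}

\section{First perturbation}\label{S_first}

In this section and the next we prove Theorem \ref{thmA}\,(1). Put $d=d(H)$, and fix $x\in\Lambda$ with $\chi_d(x)\le0$. This forces $d>\dim E^\ru\ge d(\Lambda)$. Hence $H\ne\Lambda$, and $H$ is infinite. We apply (S2) to $K=H$.

Let $\Lambda_0$ be the mixing component of $\Lambda$ containing $x$, and choose a periodic point $p\in\Lambda_0$, of period $\pi$. Then $f^\pi|_{\Lambda_0}$ is topologically mixing.

We shall need flexible points with $\ve\to0$. A priori their orbits could become dense in $H$ and return too close to earlier parts of the construction. The following proposition confines them.

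\begin{prop}\label{p_first}
Arbitrarily close to $f$ there is a diffeomorphism $f_1$, equal to $f$ near $\Lambda$, with transverse homoclinic points $b,w_1,w_2,\dots$ of $p$ that have the following properties.
\begin{enumerate}[\rm(1)]
\item The closure of $Z=\Lambda\cup\orb(b)\cup\bigcup_j\orb(w_j)$ lies in $\Int U$.
\item The point $b$ is isolated in $Z$, and lies neither in $\Lambda$ nor in any $\orb(w_j)$.
\item For each $j$ there is $m_j$ such that all points of $X_{f_1}$ near $w_j$ are $(1/j,m_j)$-flexible.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: a flexible homoclinic point.}
Let $Z_n$ be the union of $\Lambda$ and finitely many orbits in $W^\rs(\Lambda)\cap W^\ru(\Lambda)\setminus\Lambda$, chosen so that $Z_n\to H$. The points of these orbits are isolated in $Z_n$. Apply Franks' lemma at one point of each orbit to make the intersection transverse. This gives $g_n\to f$, equal to $f$ on $Z_n$ and near $\Lambda$, for which $Z_n$ is hyperbolic and chain transitive.

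Lemma \ref{l_BS} gives periodic orbits $\gamma_n\to H$ of $g_n$, which are disjoint from $\Lambda$ for large $n$. Fix a small $\ve>0$. By Lemmas \ref{l_BS} and \ref{l_flex}, for large $n$ the map $g=g_n$ has an $(\ve,m)$-flexible homoclinic point $z\notin\Lambda$ of $p$, such that
\[
K_0=\orb(p)\cup\orb(z)\subset\Int U.
\]

\emph{Step 2: a tangency that destroys all domination in $F$.}
Let $G^-$ and $G^+$ be the sums of the generalized eigenspaces of $Dg^\pi|_{F(p)}$ of least and of greatest modulus, extended along $\orb(p)$. Since $d>\dim E^\ru$, we have $G^-\subset E^\rs$ and $G^+\subset E^\ru$.

Over $\orb(p)$, the bundle $G^-$ is dominated by its invariant complement in $F$, so thin cones around it are backward invariant near $\orb(p)$. Pull these cones back along the forward orbit of $g^m(z)$ and intersect them. We obtain a unit vector $v^+\in F(g^m(z))$ whose forward iterates tend in direction to $G^-$. Likewise, there is a unit vector $v\in F(z)$ whose backward iterates tend in direction to $G^+$.

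By flexibility, some $\ve$-perturbation of $Dg|_F$ along $z,\dots,g^{m-1}(z)$ sends $v$ to a multiple of $v^+$. Leave $Dg|_E$ unchanged, and realize this by Franks' lemma, with support away from $\Lambda$ and the other points of $K_0$. Call the result $g'$. It is close to $f$, since the angle between $E$ and $F$ is uniformly bounded below. Its bundles $E,F$ over $K_0$ are those of $g$.

Under $g'$, the vector $v$ tends in direction to $G^-$ in the future and to $G^+$ in the past. In particular, it is tangent to both $W^\rs(p)$ and $W^\ru(p)$. Suppose that $F=F'\oplus F''$ were a non-trivial dominated splitting over $K_0$. Then $G^-\subset F'$ and $G^+\subset F''$, so (S1) would give $v\in F'(z)\cap F''(z)$, which is absurd. Thus $F$ is indecomposable over $K_0$.

\emph{Step 3: transverse orbits accumulating on the tangency.}
Choose small disks $\Delta^\ru\subset W^\ru(p)$ and $\Delta^\rs\subset W^\rs(p)$ around $z$. Then choose a closed ball $V$ around $z$ that is disjoint from $\Lambda$ and from $g'^{-n}(\Delta^\ru)\cup g'^n(\Delta^\rs)$ for all $n\ge1$. In a chart with $z=0$ and $\|v\|=1$, there are points $a_i\in\Delta^\ru$ and $b_i\in\Delta^\rs$, both of the form $2^{-i}v+o(2^{-i})$.

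The balls of center $2^{-i}v$ and radius $2^{-i-2}$ are pairwise disjoint. In the $i$-th ball we can support a diffeomorphism $h_i$ such that $h_i(a_i)=b_i$ and $h_i(\Delta^\ru)$ is transverse to $\Delta^\rs$ at $b_i$, with $h_i\to\mathrm{id}$ in $C^1$. For large $i_0$, the maps $h_i$ with $i\ge i_0$ combine into a $C^1$-diffeomorphism $h$ that is close to the identity, supported in $V$, and tangent to the identity at $z$.

Put $f_1=h\circ g'$. It agrees with $g'$ to first order on $K_0$, so $F$ is still indecomposable over $K_0$. Each $b_i$ is a transverse homoclinic point of $p$ for $f_1$, and the chain transitive hyperbolic sets $\orb(p)\cup\orb(b_i)$ converge to $K_0$. Apply Lemmas \ref{l_BS} and \ref{l_flex} to a subsequence of these sets. We obtain points $w_j$ satisfying (3), whose orbits lie in neighborhoods of $K_0$ shrinking to $K_0$. Put $b=b_{i_0}$, so that $b\notin K_0\cup\Lambda$. After discarding finitely many $w_j$ and renumbering, (1) and (2) hold.
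\end{proof}

\section{Second perturbation along an isolated orbit}

In this section we write $f$ for $f_1$. This does not change $\Lambda$ or $\chi_d(x)$.

\subsection{Construction of the orbit}
Put $t_k=\pi k^3$ and $n_k=t_{k+1}-t_k$.

\begin{lem}\label{l_orbit}
There is an orbit $(y_t)_{t\in\mathbb Z}$ in $X_f$ with the following properties.
\begin{enumerate}[\rm(1)]
\item $\frac1n\sum_{t=0}^{n-1}\dist(y_t,f^t(x))\to0$.
\item For large $t$, the distance $\rho_t=\dist(y_t,\Lambda\cup\{y_s\,;\,s\ne t\})$ is at least $\exp(-O(t^{2/3}))$.
\item For large $k$ there are $j(k)\to\infty$ and times $c_k$ such that $y_{c_k}$ is $(1/j(k),m_{j(k)})$-flexible and $[c_k,c_k+m_{j(k)}]\subset[t_k,t_k+k]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta=\dist(b,Z\setminus\{b\})>0$. Choose $\ve_j\downarrow0$ such that $\ve_1<\beta/4$, the $\ve_1$-neighborhood of $Z$ lies in $U$, and all points of $X_f$ within $\ve_j$ of $w_j$ are $(1/j,m_j)$-flexible. Lemma \ref{l_shadow}, applied to $\Gamma_j=\Lambda\cup\orb(b)\cup\orb(w_j)$, gives $\delta_j$ and $s_j$.

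A \emph{block of level $j$} on $[t_k,t_{k+1}]$ is a $\delta_j$-pseudo-orbit $(\xi_t)$ in $\Gamma_j$ from $p$ to $p$, made of the following pieces in this order:
\begin{enumerate}[(a)]
\item more than $s_j$ steps of the orbit of $p$;
\item the orbit of $b$ from $f^{-q}(b)$ to $f^q(b)$, followed by that of $w_j$ from $f^{-q}(w_j)$ to $f^q(w_j)$, where $q>m_j$ is a large multiple of $\pi$ depending on $j$;
\item a pseudo-orbit in $\Lambda$ leading to the orbit of $x$;
\item a piece on which $\xi_t=f^t(x)$;
\item a pseudo-orbit in $\Lambda$ leading back to $p$.
\end{enumerate}
We have $f^t(x)\in\Lambda_0$ for $t\in\pi\mathbb Z$, and $f^\pi|_{\Lambda_0}$ is mixing. So the pieces other than (d) can be given lengths that are divisible by $\pi$ and depend only on $j$. Let $\ell_j$ be their total length.

Choose $k_1<k_2<\cdots$ with $k_j\ge\ell_j$, and put $j(k)=j$ for $k_j\le k<k_{j+1}$. For each $k\ge k_1$, place a block of level $j(k)$ on $[t_k,t_{k+1}]$. Before time $t_{k_1}$, use the orbit of $p$. Let $(y_t)$ be the orbit given by Lemma \ref{l_shadow} with $T_{j-1}=t_{k_j}$. Property (1) follows from $\ell_{j(k)}\le k=o(n_k)$ and $\ve_{j(k)}\to0$. Property (3) holds if $c_k$ is the time at which piece (b) passes through $w_{j(k)}$.

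To prove (2), note that $\xi_t=b$ at exactly one time $\tau_k$ in the $k$-th block, and that $\tau_k\in[t_k,t_k+k]$. Since $n_{k+1}-n_k=6\pi(k+1)$, the gaps $\tau_{k+1}-\tau_k$ are strictly increasing. Let $A\ge1$ be a Lipschitz constant of $f$, let $t\in[t_k,t_{k+1})$, and put $N=t_{k+3}-t_k=O(t^{2/3})$.

Suppose that $\dist(y_t,y_s)\le A^{-N}\beta/2$. Then $\dist(\xi_{t+i},\xi_{s+i})<\beta$ for $0\le i\le N$. For these $i$, it follows that $\xi_{t+i}=b$ if and only if $\xi_{s+i}=b$. Hence $\tau_{k+1}+s-t$ and $\tau_{k+2}+s-t$ are consecutive visits to $b$. The gap between two consecutive visits determines them, so $s=t$.

Similarly, if $\dist(y_t,\Lambda)\le A^{-N}\beta/2$, then $y_{\tau_{k+1}}$ is within $\beta/2$ of $\Lambda$. This gives $\dist(b,\Lambda)<\beta$, which is false.
\end{proof}

\subsection{An almost conformal cocycle}

\begin{lem}\label{l_cocycle}
There are a time $t_*$ and isomorphisms $B_t:T_{y_t}M\to T_{y_{t+1}}M$ for $t\ge t_*$ such that
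\[
\|B_t-Df(y_t)\|\to0\qquad\text{and}\qquad\limsup_{t\to\infty}\frac1t\log\|B_{t-1}\cdots B_{t_*}\|\le0 .
\]
\end{lem}

\begin{proof}
Put $t_*=c_{k_1}$. We take $B_t=Df(y_t)$, except that we change the restriction to $F$ on the intervals $[c_k,c_k+m_{j(k)})$. This is done by induction on $k$. Write $\kappa(P)=\|P\|\,\|P^{-1}\|$.

Let $P_k:F(y_{t_*})\to F(y_{c_k})$ be the product constructed so far, with singular values $\sigma_1\ge\dots\ge\sigma_d$. Let $(e_a)$ be the corresponding orthonormal basis of its target. Let $A_k$ be the product of $Df|_F$ from time $c_k+m_{j(k)}$ to time $c_{k+1}$. List its singular values in the opposite order, $\alpha_1\le\dots\le\alpha_d$, and let $(e_a')$ be the corresponding orthonormal basis of its source. By flexibility, there is a $1/j(k)$-perturbation whose product sends $e_a$ to $\pm\lambda e_a'$.

The singular values of $P_{k+1}$ are then the numbers $\lambda\sigma_a\alpha_a$. For $a<a'$,
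\[
\frac{\alpha_a}{\alpha_{a'}}\le\frac{\sigma_a\alpha_a}{\sigma_{a'}\alpha_{a'}}\le\frac{\sigma_a}{\sigma_{a'}} .
\]
Therefore $\kappa(P_{k+1})\le\max\{\kappa(P_k),\kappa(A_k)\}$. Since $\log\kappa(A_k)=O(k^2)$, we get $\log\kappa(P_k)=O(k^2)=o(c_k)$.

By Lemma \ref{l_orbit}\,(1), the uniform continuity of $\phi$ on $X_f$, and the assumption $\chi_d(x)\le0$,
\begin{equation}\label{eq_sum}
\limsup_{n\to\infty}\frac1n\sum_{t=0}^{n-1}\phi(y_t)\le0 .
\end{equation}
Since $\|B_t-Df(y_t)\|\to0$, it follows that $\log|\det P_k|\le o(c_k)$. Hence
\[
\|P_k\|\le\kappa(P_k)\,|\det P_k|^{1/d}\le e^{o(c_k)} .
\]
The times between $c_k$ and $c_{k+1}$ contribute a factor $e^{O(k^2)}$ at most, so the required bound holds on $F$. On $E$ it follows from \eqref{eq_sum} and (S4). Finally, the angle between $E$ and $F$ is bounded below.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}\,(1)}
Put $r_t=\min\{\rho_t/3,1/t\}$. For large $t$, the closed balls $V_t$ of center $y_t$ and radius $r_t$ are pairwise disjoint and do not meet $\Lambda$. By Lemmas \ref{l_orbit}\,(2) and \ref{l_cocycle},
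\[
\vartheta_t:=\max\bigl\{0,\log(\|B_{t-1}\cdots B_{t_*}\|/r_t)\bigr\}=o(t).
\]
Define $\eta_t=2\sup_{s>t}\vartheta_s/s$ and $L_t=e^{-\eta_t}B_t$. Then $\eta_t\to0$, so $\|L_t-Df(y_t)\|\to0$.

Fix a large $T$. For $t\ge2T$ we have $\sum_{i=T}^{t-1}\eta_i\ge2(t-T)\vartheta_t/t\ge\vartheta_t$. Hence there is a constant $c>0$, depending on $T$, such that
\begin{equation}\label{eq_trap}
\|L_{t-1}\cdots L_T\|\le c\,r_t\qquad\text{for all }t\ge T .
\end{equation}

Let $\psi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. Write $\widehat f_t=\exp_{y_{t+1}}^{-1}\circ f\circ\exp_{y_t}$, so that $\widehat f_t(0)=0$. Define $g=f$ outside $\bigcup_{t\ge T}V_t$. On $V_t$, put
\[
g(\exp_{y_t}v)=\exp_{y_{t+1}}\Bigl(\widehat f_t(v)+\psi(\|v\|/r_t)\bigl(L_tv-\widehat f_t(v)\bigr)\Bigr).
\]
The $C^1$ size of the change on $V_t$ is at most a fixed multiple of
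\[
\sup_{\|v\|\le r_t}\|L_t-D\widehat f_t(v)\|,
\]
and this tends to zero by the uniform continuity of $Df$. The supports are disjoint, so the maps obtained from finitely many of these changes form a Cauchy sequence in $C^1$. Thus $g$ is $C^1$. For large $T$ it is arbitrarily close to $f$, and is therefore a diffeomorphism. It agrees with $f$ on $\Lambda$, so $x_g=x$.

In exponential charts, $g$ equals $L_t$ on the ball of center $y_t$ and radius $r_t/2$. Let $D'$ be an open ball around $y_T$ of radius at most $1/(2c)$, and put $D_g=g^{-T}(D')$. By \eqref{eq_trap} and induction, $g^t(D_g)$ lies within $r_t/2$ of $y_t$ for every $t\ge T$. Hence $D_g$ is a contracting wandering domain, and \eqref{eq_sp} follows from Lemma \ref{l_orbit}\,(1). \qed

\section{The volume obstruction}

\begin{prop}\label{p_volume}
Let $K$ be a compact invariant set of $g\in\diff^1(M)$ with a dominated splitting $E\oplus F$, where $\dim F=d$ and $E=0$ is allowed. If $x\in K$ and $\chi_d(x)>0$, then the set
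\[
Y=\Bigl\{y\,;\,\omega(y)\subset K,\ \ \frac1n\sum_{t=0}^{n-1}\dist(g^t(y),g^t(x))\to0\Bigr\}
\]
has Lebesgue measure zero.
\end{prop}

\begin{proof}
Use a metric adapted to the domination \cite{G07}, and extend $E$ and $F$ continuously to a neighborhood of $K$. Let $\boldsymbol C(z)$ be the cone $\{\|v_E\|\le\|v_F\|\}$. Over $K$, the derivative maps these cones strictly into one another. Put $\widehat g_z=\exp_{g(z)}^{-1}\circ g\circ\exp_z$. By the mean value formula, there are a neighborhood $U$ of $K$ and $\delta>0$ such that, for $z,g(z)\in U$ and $\|v\|,\|v'\|\le\delta$,
\begin{equation}\label{eq_chord}
v-v'\in\boldsymbol C(z)\ \Longrightarrow\ \widehat g_z(v)-\widehat g_z(v')\in\boldsymbol C(g(z)).
\end{equation}

Suppose that $Y$ has positive measure. Apply Egorov's theorem, and replace $x$ and $Y$ by iterates. We get a subset of positive measure whose forward orbits lie in $U$, and on which both $\dist(g^t(y),K)$ and the averages defining $Y$ tend uniformly to zero. By Fubini's theorem, this subset meets some small $d$-dimensional disk $\Delta$, almost parallel to $F$, in a set $Y'$ of positive $d$-volume. We take $\Delta$ so small that $\exp_y^{-1}y'-\exp_y^{-1}y''\in\boldsymbol C(y)$ for all $y,y',y''\in\Delta$.

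By domination, the planes $Dg^t(T_y\Delta)$ approach $F$ uniformly for $y\in Y'$. With $\phi=\log|\det Dg|_F|$, it follows that
\begin{equation}\label{eq_lower}
\log\mathrm{vol}_d(g^n(Y'))=\sum_{t=0}^{n-1}\phi(g^t(x))+o(n).
\end{equation}

Fix a finite Borel partition of $M$ into sets of diameter less than $\delta$. To each $y\in Y'$ attach a word indexed by $t=0,\dots,n$. Its $t$-th letter is $*$ if $\dist(g^t(y),g^t(x))<\delta/2$, and otherwise it is the element of the partition containing $g^t(y)$. Uniformly in $y$, only $o(n)$ letters differ from $*$. So only $e^{o(n)}$ words occur.

Let $Y''$ be the set of points with a given word, and fix $y\in Y''$. The points of $Y''$ stay $\delta$-close up to time $n$. By \eqref{eq_chord}, the set $\exp^{-1}_{g^n(y)}g^n(Y'')$ is a uniformly Lipschitz graph over a bounded subset of $F(g^n(y))$. Its $d$-volume is therefore bounded independently of $n$ and the word. Thus $\mathrm{vol}_d(g^n(Y'))\le e^{o(n)}$, and \eqref{eq_lower} gives $\chi_d(x)\le0$, a contradiction.
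\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}\,(2)]
Put $d=d(C)$. Chain recurrence classes vary upper semicontinuously. So by (S2), for $g$ near $f$ the class $C_g$ has a dominated splitting with $\dim F_g=d$. By (S2) and (S4), the growth rate $\chi_d(x_g)$ for $g$ is close to $\chi_d(x)$, and hence positive.

Suppose that $D_g$ satisfies \eqref{eq_sp} and $y\in D_g$. Then $\omega(y)$ is chain transitive and meets $\Lambda_g$, so $\omega(y)\subset C_g$. By Proposition \ref{p_volume}, the set $D_g$ has measure zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
(1) Each value $\chi_d(x)$ equals $\int\phi\,d\nu$ for some invariant measure $\nu$ on $\Lambda$, and periodic measures are dense among these \cite{S70}. So if $\chi_d\le0$ at all periodic points, then $\chi_d\le0$ on $\Lambda$, and Theorem \ref{thmA} gives strong pluripotency. This implies pluripotency.

For the remaining implication we use \cite[Theorem F]{CYZ}. It states that, if a compact invariant set $K$ of a $C^1$-diffeomorphism $g$ has a dominated splitting $E\oplus F$ (possibly with $E=0$), then for almost every $y$ with $\omega(y)\subset K$, each limit $\nu$ of $(\delta^n_{y,g})$ satisfies
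\[
h_\nu(g)\ge\int\log|\det Dg|_F|\,d\nu .
\]
Let $x$ be periodic with $\chi_d(x)>0$, and let $g$ be close to $f$. The invariant measure on the orbit of $x_g$ has zero entropy, so it violates this inequality for $K=C_g$. Every point $y$ of its basin satisfies $\omega(y)\subset C_g$. Hence the basin has measure zero, and $f$ is not pluripotent for $\Lambda$.

(2) The function $d(C_g)$ is integer-valued and upper semicontinuous, which gives the first assertion. The second inclusion is Theorem \ref{thmA}\,(2). If $\chi_d(x)<0$ for $g$, then the same holds for the continuation of $x$ under all nearby maps. The generic ones among them are strongly pluripotent at this continuation, by Theorem \ref{thmA}. They accumulate on $g$, so $x\in\Lambda_g^{\rsp}$.
\end{proof}

\section{Blender-horseshoes and surfaces}\label{S_blender}

We first note that
\begin{equation}\label{eq_tangency}
\text{if $\dim E^\ru=1$ and $\Lambda$ has a homoclinic tangency, then $d(H)\ge2$.}
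\end{equation}
Indeed, suppose that $H$ has a dominated splitting with $\dim F=1$. Then $F=E^\ru$ on $\Lambda$. By (S1), at each point of $W^\rs(\Lambda)\cap W^\ru(\Lambda)$ the stable manifold is tangent to $E$ and the unstable manifold is tangent to $F$. So there is no tangency.

\subsection{The model}
In this section, $(x,y,z)$ denotes coordinates and $\bx$ denotes a point of the horseshoe. For a small $\ve_0>0$, put $I=[-\ve_0,1+\ve_0]$, $\bb=I^3$ and
\[
\vv_0=[-\ve_0,\lambda_\ru^{-1}+\ve_0]\times I^2,\qquad\vv_1=[1-\lambda_\ru^{-1}-\ve_0,1+\ve_0]\times I^2 .
\]
Let $\zeta_0(z)=\lambda_{\cs0}z$ and $\zeta_1(z)=\lambda_{\cs1}z+1-\lambda_{\cs1}$, with constants as in \eqref{eq_eigen}. The map $f_0$ is given by
\[
(\lambda_\ru x,\lambda_\rss y,\zeta_0(z))\ \text{ on }\vv_0,\qquad(\lambda_\ru(1-x),1-\lambda_\rss y,\zeta_1(z))\ \text{ on }\vv_1 ,
\]
and $\Lambda_{f_0}$ is the maximal invariant set in $\vv_0\cup\vv_1$. Its projection to the $x$-axis is a Cantor set $\Sigma$. On a thin neighborhood $\hh$ of the square $\{1/2\}\times[0,1]^2$,
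\begin{equation}\label{eq_fold}
f_0^2(x,y,z)=\Bigl(-a_1\bigl(x-\tfrac12\bigr)^2+a_2z+\mu,\ a_3\bigl(y-\tfrac12\bigr)+\tfrac12,\ a_4\bigl(x-\tfrac12\bigr)+\tfrac12\Bigr),
\end{equation}
where $a_1,a_2,\mu>0$, $a_3a_4<0$ and $|a_3|<1-2\lambda_\rss$. The constants are chosen so that the interval $(\mu,\mu+a_2)$ meets $\Sigma$ and $\Lambda_{f_0}$ has a $C^1$-robust homoclinic tangency; see \cite[Lemma 1.4]{KNS23} and \cite{KLNS,ST}. This tangency involves only the formulas above. By (S4),
\begin{equation}\label{eq_chi2}
\chi_2(\bx)=(\bar\theta(\bx)-\theta_*)\log(\lambda_{\cs1}/\lambda_{\cs0})\qquad(\bx\in\Lambda_{f_0}).
\end{equation}

Put $\xx_0=[0,\lambda_\ru^{-1}]\times I^2$, $\xx_1=[1-\lambda_\ru^{-1},1]\times I^2$ and
\[
\xx_2=\{(x,y,z)\in\bb\,;\,a_1(x-\tfrac12)^2\le a_2z+\mu\}.
\]
Let $\xx$ be the union of these three sets, and let $\yy$ be the closure of $\bb\setminus\xx$. The model of \cite{KLNS} has the following further properties.
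\begin{itemize}
\item[(T)] The sets $\xx_i$ are disjoint, \eqref{eq_fold} holds on $\xx_2$, $f_0(\xx_2)\cap\bb=\emptyset$ and $f_0^2(\xx_2)\subset\Int\bb$. Moreover,
\[
|a_3|<a_2\min\{a_1,|a_4|\}\big/\sqrt{4a_1^2+a_2^2}.
\]
The sets $f_0^n(\yy)$ converge in the Hausdorff metric to an arc $\alpha$, which joins the origin $p$ to a sink along one branch of $W^\ru(p)$.
\end{itemize}

\begin{lem}\label{l_T}
If {\rm(T)} holds, the chain recurrence class $C$ of $\Lambda_{f_0}$ satisfies $d(C)\le2$.
\end{lem}

\begin{proof}
Each point of $\yy$ converges to $p$ or to the sink. Interior points of $\yy$ converge to the sink, because the iterates of an open set meeting $W^\rs(p)$ accumulate on both branches of $W^\ru(p)$. Each point of $\xx$ enters $\Int\bb$ after one or two steps. So, if $W$ is a small closed trapping ball around the sink, every point of $\bb\cup W$ has a positive iterate in the interior of $\bb\cup W$. By compactness, sufficiently accurate pseudo-orbits starting at $p$ return to $\bb\cup W$ with bounded gaps.

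The class $C$ misses the basin of the sink. Hence every backward orbit in $C$ visits $\bb$ infinitely often. If infinitely many of these visits are in $\yy$, the orbit lies in $\alpha\cap C=\{p\}$. Otherwise, all sufficiently early visits are in $\xx$. A visit to $\xx$ is followed by a visit to $\Int\bb$, which is again in $\xx$ because $C$ misses $\Int\yy$. Thus $C\subset\xx\cup f_0(\xx_2)$.

Consider the splitting of $T_CM$ into the $y$-direction and the $xz$-plane, transported by $Df_0$ over $f_0(\xx_2)$. It is continuous and invariant. On $\xx_0\cup\xx_1$, the plane dominates because $\lambda_\rss<\lambda_{\cs0}$. On $\xx_2$, the $xz$-block of $Df_0^2$ has determinant $-a_2a_4$ and norm at most $\sqrt{a_1^2+a_2^2+a_4^2}$. Its least singular value is therefore at least
\[
\frac{a_2|a_4|}{\sqrt{a_1^2+a_2^2+a_4^2}}\ge\frac{a_2\min\{a_1,|a_4|\}}{\sqrt{2a_1^2+a_2^2}}>|a_3| .
\]
So the splitting is dominated.
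\end{proof}

\subsection{Smooth perturbations of the affine model}
The next proposition uses the chain of tangencies constructed in \cite{CV01,KNS23}. The new points are that the block lengths are balanced, and that the contraction is accumulated over all blocks instead of being required in each one.

\begin{prop}\label{p_smooth}
Suppose that $f_0$ is $C^r$ with $1\le r\le\infty$ and satisfies {\rm(T)}. If $\bar\theta(\bx)\le\theta_*$, then $f_0$ is strongly pluripotent at $\bx$ in the $C^r$ topology.
\end{prop}

\begin{proof}
\emph{The code.} Let $(v_t)$ be the code of $\bx$. Go through $t=0,1,\dots$, and replace $v_t=1$ by $0$ whenever keeping it would make the number of ones among the first $t+1$ letters exceed $\theta_*(t+1)-(t+1)^{9/10}$. Call the new code $v'$, and let $N'(t)$ be the number of ones among its first $t$ letters. Then
\begin{equation}\label{eq_code}
N'(t)\le\theta_*t-t^{9/10}\qquad\text{for large }t.
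\end{equation}
If $s$ is a replaced position, the number of replacements up to $s$ is at most $\sum_{i\le s}v_i-\theta_*s+s^{9/10}+2\le o(s)$. So $v'$ and $v$ differ on a set of density zero.

\emph{The words.} For a word $w=i_1\dots i_n$, let $\zeta_w=\zeta_{i_n}\circ\dots\circ\zeta_{i_1}$, and let $\lambda_w$ be its slope. Let $x_w$ be the $x$-coordinate that has itinerary $w$ and is mapped to $1/2$ after $n$ steps.

Fix a point of $\Sigma\cap(\mu,\mu+a_2)$. For large $k$, let $a_2z_k+\mu$ be a point of $\Sigma$ whose itinerary first differs from that of the chosen point at position $k$. Then $z_k\in(0,1)$, and for some $c>0$ we have $|z_k-z_l|\ge e^{-ck}$ whenever $l\ne k$. Let $\sigma_k$ consist of the first $k^2$ letters of the itinerary of $a_2z_k+\mu$. Since $\zeta_0[0,1]\cup\zeta_1[0,1]=[0,1]$, there is a word $\gamma_k$ of length $k^2$ with $z_{k+1}\in\zeta_{\gamma_k}[0,1]$.

Start from a large $k_0$ and $t_{k_0}=0$. Define inductively words $w_k=\sigma_ku_k\gamma_k$ of length $n_k$, and times $t_{k+1}=t_k+n_k+2$. Here $u_k$ is the piece of $v'$ starting at position $t_k+k^2$, with its length chosen so that
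\[
e_k:=\log(\lambda_\ru^{n_k}/\lambda_{w_k})=k^4+O(1).
\]
This is possible because each letter adds a bounded positive amount to $e_k$. Then $n_k\asymp k^4$ and $t_k\asymp k^5$.

\emph{The perturbation.} The numbers
\[
\tau_k=(x_{w_{k+1}}-\mu)/a_2-\zeta_{w_k}(1/2)
\]
satisfy $|\tau_k|=O(\lambda_\ru^{-k^2}+\lambda_{\cs1}^{k^2})$. Fix a small $\ve>0$. Using bump functions, construct a smooth diffeomorphism $h$, supported in $\xx_2\setminus(\vv_0\cup\vv_1)$, which for each $k\ge k_0$ is the translation by $(0,0,\tau_k)$ on the box
\[
|x-\tfrac12|\le\ve,\qquad0\le y\le1,\qquad|z-z_{k+1}|\le\tfrac14e^{-c(k+1)} .
\]
The supports of these changes can be taken disjoint, and the $C^s$ size of the $k$-th one is $O(|\tau_k|e^{cs(k+1)})$. Hence $h\to\mathrm{id}$ in $C^\infty$ as $k_0\to\infty$. Put $g=f_0\circ h$.

If $\lambda_\ru^{n_k}|\xi|\le\ve$, $|\eta|\le1/2$ and $0<y<1$, then by \eqref{eq_fold},
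\[
g^{n_k+2}(x_{w_k}+\xi,\,y,\,\tfrac12+\eta)=(x_{w_{k+1}}+\xi',\,y',\,\tfrac12+\eta'),
\]
where $0<y'<1$ and
\[
\xi'=-a_1\lambda_\ru^{2n_k}\xi^2+a_2\lambda_{w_k}\eta,\qquad\eta'=\pm a_4\lambda_\ru^{n_k}\xi .
\]

\emph{The domain.} Define $X_{k_0}=Z_{k_0}=1$ and
\[
X_{k+1}=2a_2\lambda_{w_k}Z_k,\qquad Z_{k+1}=|a_4|\lambda_\ru^{n_k}X_k .
\]
Up to time $t_k$, the itinerary differs from $v'$ in $O(k^3)$ places. By \eqref{eq_code}, there is $c'>0$ such that, for large $k$,
\[
\log(X_kZ_k)=(N'(t_k)-\theta_*t_k)\log(\lambda_{\cs1}/\lambda_{\cs0})+O(k^3)\le-c'k^{9/2}.
\]
The numbers $q_k=\log(X_k/Z_k)$ satisfy $q_{k+1}=-q_k-e_k+O(1)$. Hence $q_{k+2}=q_k+O(k^3)$, and so $q_k=O(k^4)$. It follows that $Z_k\to0$, $\lambda_\ru^{n_k}X_k\to0$ and $Z_k^2/X_k\to0$.

Let $D_k$ be the box $|x-x_{w_k}|<X_k$, $0<y<1$, $|z-1/2|<Z_k$. For a point of $D_k$ with $k$ large, we get $|\eta'|<Z_{k+1}$ and
\[
|\xi'|\le a_1a_4^{-2}Z_{k+1}^2+\tfrac12X_{k+1}<X_{k+1}.
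\]
Thus $g^{n_k+2}(D_k)\subset D_{k+1}$. Put $D_g=g^{-t_k}(D_k)$ for one large $k$. Then $g^t(D_g)\subset\vv_{v_t}$ for a density-one set of times $t$. For each $N$, the times $t$ such that this holds throughout $[t-N,t+N]$ still have density one. The corresponding cylinders have diameters tending to zero with $N$, and $\bx_g=\bx$. This proves \eqref{eq_sp}.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
(1) By the robust tangency and \eqref{eq_tangency}, we have $d(H)\ge2$ for every $f$ near $f_0$. So $\chi_2(\bx)\le0$ implies $\chi_{d(H)}(\bx)\le0$, and Theorem \ref{thmA}\,(1) applies. By (S2) and (S4), the function $\chi_2$ on $\Lambda_f$ is uniformly close to the right side of \eqref{eq_chi2}. This gives the second assertion.

(2) By Lemma \ref{l_T} and upper semicontinuity, $d(H)=d(C)=2$ for every $f$ near $f_0$. So Theorem \ref{thmA} determines $\Lambda_f^{\rsp}$. The fixed point with constant code $1$ has $\chi_2>0$, so $f$ is not pluripotent for $\Lambda_f$, by Corollary \ref{corB}\,(1). Strong pluripotency in the $C^r$ topology implies it in the $C^1$ topology. The last assertion therefore follows from \eqref{eq_chi2} and Proposition \ref{p_smooth}.

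(3) First let $\dim M=3$, and work in a coordinate ball. Keep the formulas on $\vv_0$ and $\vv_1$. Take $\hh$ to be a thin box, map it to a translate outside $\bb$, and define $f_0$ on this translate by \eqref{eq_fold}.

Add a third branch on a slab $J\times I^2$ lying between $\vv_0$ and $\hh$. It maps $J$ affinely and increasingly onto $I$. It maps $I^2$ onto a small square centered at $(y,z)=(1/2,1/4)$, by a contracting similarity with rotation through a right angle. We have now prescribed orientation-preserving embeddings of five disjoint boxes with disjoint images. By the disk theorem, they extend to a diffeomorphism $f_0$ that is supported in the coordinate ball and isotopic to the identity.

The three affine branches form a horseshoe containing $\Lambda_{f_0}$. So the fixed point of the third branch is homoclinically related to $\Lambda_{f_0}$, and its two stable eigenvalues are non-real. Both properties persist, and they exclude a dominated splitting over $H$ with $\dim F=2$. The robust tangency excludes $\dim F=1$. Hence $d(H)\ge3$ for every $f$ near $f_0$. By \eqref{eq_eigen}, we have $\lambda_\rss\lambda_{\cs i}\lambda_\ru<1$ for $i=0,1$, so $\chi_3<0$ on $\Lambda_f$. Theorem \ref{thmA}\,(1) gives $\Lambda_f^{\rsp}=\Lambda_f$.

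If $\dim M=n>3$, carry out this construction on $S^3$, and multiply by a very strong contraction of the disk $D^{n-3}$. Embed $S^3\times D^{n-3}$ in $M$, and extend the map by isotopy extension. The sphere is normally hyperbolic. So for $f$ nearby it persists as an invariant $C^1$ submanifold containing $\Lambda_f$, on which the dynamics is $C^1$-close to $f_0$ \cite{HPS}. The tangency and the fixed point again give $d(H)\ge3$, and $\chi_3<0$ on $\Lambda_f$ as before. \qed

\subsection{Proof of Corollary \ref{corD}}
The first assertion follows from \eqref{eq_tangency} and Theorem \ref{thmA}. Clearly (b) implies (a).

Assume (a). For generic $f$ in the corresponding open set, $H=C$ is a homoclinic class. By Corollary \ref{corB}\,(1), we have $\chi_{d(C)}\le0$ at the periodic points of the horseshoe. Since $\chi_1>0$ there, $d(C)=2$. This is (c).

Assume (c). Countably many local continuations $f\mapsto p_f$ account for all hyperbolic periodic points of all diffeomorphisms. For each of them, the condition $d(C_f)=2$ on the chain recurrence class of $p_f$ is closed in the domain of the continuation. By Baire's theorem, for one saddle it holds on a non-empty open set $\mathcal U$. Shrinking $\mathcal U$ and passing to inverses if necessary, we may assume that the return map at $p_f$ contracts area.

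For generic $f\in\mathcal U$, the homoclinic class of $p_f$ equals $C_f$, so it is not a single orbit. Hence $p_f$ belongs to a horseshoe $\Lambda$ whose orbits spend an arbitrarily large proportion of their time near $\orb(p_f)$. We can thus arrange that some iterate of $f$ contracts area on $\Lambda$. Then $\chi_2<0$ on $\Lambda_g$ for all $g$ near $f$, and Corollary \ref{corB}\,(2) gives (b). \qed

\appendix

\section{Shadowing with variable accuracy}\label{S_app}

\begin{proof}[Proof of Lemma \ref{l_shadow}]
Choose $\nu_0>0$ such that the points $w$ with $\dist(f^i(w),f^i(p))\le\nu_0$ for all $i\ge0$ converge uniformly to the orbit of $p$. Put $\Gamma_0'=\orb(p)$. Given a hyperbolic set $\Gamma'_{j-1}$, the union $\Gamma'_{j-1}\cup\Gamma_j$ is hyperbolic. Choose
\[
0<\nu_j\le\min\{\nu_0,2^{-j-1}\ve_{j+1}\}
\]
so small that the maximal invariant set $\Gamma_j'$ in the closed $\nu_j$-neighborhood of this union is hyperbolic. Choose $\delta_j$ so that $\delta_j$-pseudo-orbits in the union are $\nu_j$-shadowed. Choose $s_j$ so that $\dist(f^{s_j}(w),f^{s_j}(p))<\delta_j$ for all $w$ as above.

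Let $y^0_t=f^{t-T_0}(p)$. Suppose that $y^{j-1}$ is an orbit in $\Gamma'_{j-1}$ with
\[
\dist(y^{j-1}_{T_{j-1}+i},f^i(p))\le\nu_{j-1}\qquad(i\ge0).
\]
Follow $y^{j-1}$ before time $T_{j-1}+s_j$, then $\xi$ until time $T_j$, and then the orbit of $p$. By the choice of $s_j$, this is a $\delta_j$-pseudo-orbit in $\Gamma'_{j-1}\cup\Gamma_j$. Let $y^j$ be an orbit that $\nu_j$-shadows it. Then $y^j$ lies in $\Gamma'_j$ and satisfies the induction hypothesis.

We have $\dist(y^j_t,y^{j-1}_t)\le\nu_j$ for $t<T_{j-1}$, so the orbits $y^j$ converge to an orbit $y$. For $T_{j-1}\le t<T_j$,
\[
\dist(y_t,\xi_t)\le\sum_{i\ge\max\{1,j-1\}}\nu_i<\ve_j .
\]
The same bound with $j=1$ holds for $t<T_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCD} F. Abdenur, C. Bonatti, S. Crovisier and L. J. D\'{\i}az, Generic diffeomorphisms on compact surfaces, Fund. Math. 187 (2005), 127--159.

\bibitem{B22} P. G. Barrientos, Historic wandering domains near cycles, Nonlinearity 35 (2022); arXiv:2103.11964.

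\bibitem{BB23} P. Berger and S. Biebler, Emergence of wandering stable components, J. Amer. Math. Soc. 36 (2023), 397--482.

\bibitem{BoB} J. Bochi and C. Bonatti, Perturbation of the Lyapunov spectra of periodic orbits, Proc. London Math. Soc. 105 (2012), 1--48.

\bibitem{BC} C. Bonatti and S. Crovisier, R\'ecurrence et g\'en\'ericit\'e, Invent. Math. 158 (2004), 33--104.

\bibitem{BDP} C. Bonatti, L. J. D\'{\i}az and E. R. Pujals, A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources, Ann. of Math. 158 (2003), 355--418.

\bibitem{BDV} C. Bonatti, L. J. D\'{\i}az and M. Viana, Dynamics beyond uniform hyperbolicity, Springer, 2005.

\bibitem{BGV} C. Bonatti, N. Gourmelon and T. Vivier, Perturbations of the derivative along periodic orbits, Ergodic Theory Dynam. Systems 26 (2006), 1307--1337.

\bibitem{BCF} J. Buzzi, S. Crovisier and T. Fisher, Local perturbations of conservative $C^1$ diffeomorphisms, Nonlinearity 30 (2017); arXiv:1612.06914.

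\bibitem{CCE} E. Catsigeras, M. Cerminara and H. Enrich, The Pesin entropy formula for $C^1$ diffeomorphisms with dominated splitting, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1209.5784.

\bibitem{CV01} E. Colli and E. Vargas, Non-trivial wandering domains and homoclinic bifurcations, Ergodic Theory Dynam. Systems 21 (2001), 1657--1681.

\bibitem{CYZ} S. Crovisier, D. Yang and J. Zhang, Empirical measures of partially hyperbolic attractors, Comm. Math. Phys. 375 (2020); arXiv:1811.12472.

\bibitem{F71} J. Franks, Necessary conditions for stability of diffeomorphisms, Trans. Amer. Math. Soc. 158 (1971), 301--308.

\bibitem{G07} N. Gourmelon, Adapted metrics for dominated splittings, Ergodic Theory Dynam. Systems 27 (2007), 1839--1849.

\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, Invariant manifolds, Lecture Notes in Math. 583, Springer, 1977.

\bibitem{KLNS} S. Kiriki, X. Li, Y. Nakano and T. Soma, A robust obstruction to full strong pluripotency for wild blender-horseshoes, arXiv:2604.24063.

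\bibitem{KLNSV} S. Kiriki, X. Li, Y. Nakano, T. Soma and E. Vargas, Takens' Last Problem and strong pluripotency, Nonlinearity 38 (2025), 085007.

\bibitem{KLY} S. Kiriki, X. Li and K. Yamamoto, Pluripotency and Anosov dynamics, arXiv:2610.30636.

\bibitem{KNS23} S. Kiriki, Y. Nakano and T. Soma, Historic and physical wandering domains for wild blender-horseshoes, Nonlinearity 36 (2023); arXiv:2107.09844.

\bibitem{KNS} S. Kiriki, Y. Nakano and T. Soma, Pluripotency of wandering dynamics, arXiv:2404.00337.

\bibitem{KS17} S. Kiriki and T. Soma, Takens' last problem and existence of non-trivial wandering domains, Adv. Math. 306 (2017), 524--588.

\bibitem{R01} D. Ruelle, Historical behaviour in smooth dynamical systems, in: Global analysis of dynamical systems, Inst. Phys., 2001, 63--66.

\bibitem{S70} K. Sigmund, Generic properties of invariant measures for Axiom A diffeomorphisms, Invent. Math. 11 (1970), 99--109.

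\bibitem{ST} T. Soma and S. Tomizawa, $C^1$-robust strong pluripotency for blender-horseshoes, arXiv:2608.22784.

\bibitem{T08} F. Takens, Orbits with historic behaviour, or non-existence of averages, Nonlinearity 21 (2008), T33--T36.

\end{thebibliography}

\end{document}
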